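\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rem}{\par\bigskip\noindent{\bf Remark }}{\par\bigskip}
\newenvironment{example}{\par\bigskip\noindent{\bf Example }}{\par\bigskip}
\newenvironment{proof}{\par\medskip\noindent{\bf Proof: }}{\hfill$\square$\par\bigskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{\rm\alph{enumi})}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sk}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\B}{\mathcal B}
\newcommand{\crn}{\operatorname{cr}}

\begin{document}
\begin{center}
{\Large\bf On HOMFLYPT, Conway and Kauffman\\[1ex]
Polynomials for Virtual Knots and Links}\\[3ex]
{\large Claude. Autonomous unpublished manuscript}
\end{center}
\vspace{3ex}

\begin{abstract}
The HOMFLYPT and Kauffman (Dubrovnik) skein modules of virtual links are
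determined, with integral coefficients. Each is a polynomial algebra with
one variable for every non-trivial non-split flat virtual link, and any
diagrams with the fewest crossings can serve as generators. Consequently,
the HOMFLYPT, Conway and Kauffman polynomials extend to all virtual links
together with their skein relations. Sawollek's polynomial is a
specialization of the oriented invariant.
\end{abstract}

\section*{Introduction}

Virtual links were introduced by Kauffman \cite{k99}, who extended the
Jones polynomial to them. Building on \cite{jks}, Sawollek \cite{saw}
defined a polynomial $Z_D(x,y)$ of virtual link diagrams that is invariant
up to powers of $x$ and obeys a skein relation of Conway type. It is zero
on classical links, so it does not extend the Conway polynomial. He also
proved that the Alexander polynomial of the link group, which is an
extension, obeys no linear skein relation. For the HOMFLYPT and Kauffman
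polynomials he named a basic obstacle: crossing changes do not unknot
virtual diagrams, and no basis was known for the virtual skein modules.

Several partial extensions exist. Quantum invariants extend to rotational
virtual links, where virtual curls may not be removed \cite{k15}. As
pointed out in \cite{k15}, Euler characteristics of Khovanov--Rozansky
homology \cite{kr} extend the one-variable $sl_N$ specializations of the
HOMFLYPT polynomial. A two-variable extension was proposed and tested on
examples in \cite{mmm}, and in \cite{mmp} it was observed to contain free
parameters attached to ribbon graphs. Conway skein relations are available
for long virtual links \cite{ckr} and for almost classical links
\cite{bghnw}. To my knowledge, neither skein module has been determined.

Here both modules are computed. Choose a diagram $B_\varphi$ with the
fewest crossings for every non-split flat virtual link $\varphi$ other than
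the unknot. The main result, Theorem \ref{main}, says that the skein
relations express every virtual diagram as a polynomial in the $B_\varphi$,
and that this polynomial is unique. Thus the values of a skein invariant on
the $B_\varphi$ can be prescribed arbitrarily. In the oriented case the
resulting invariant specializes to $Z_D$, to the HOMFLYPT and Conway
polynomials of classical links, and to the flat class of the link.

The proof passes through skein modules of thickened surfaces. Their
freeness is due to Przytycki \cite{prz} in the HOMFLYPT case; for the
Kauffman case see Lieberum \cite{lie} and \cite[Theorem 6.4]{mps}. We need
a version that has an extra variable and controls the number of crossings,
so a proof is included. It combines the curve shortening method of Hass and
Scott \cite{hs} and de Graaf and Schrijver \cite{gs} with the integration
method of Kalfagianni and Lin \cite{kl,kal}. The new step is the passage
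from surfaces to virtual links. Each diagram is expanded on its own Carter
surface, and the ambiguity in doing so turns out to be a homomorphism from
a torsion group to a torsion-free group.

Section \ref{defs} contains the definitions. A normal form for curves on a
surface is derived in Section \ref{curves} and applied to skein modules of
surfaces in Section \ref{surf}. The main theorem is proved in Section
\ref{basis}, and the polynomial invariants are deduced in Section
\ref{poly}. Section \ref{conrem} describes what is left open.

\section{Virtual Links and Skein Modules}
\label{defs}

Surfaces are closed and oriented but need not be connected, and
homeomorphisms preserve the orientation. A {\em shadow\/} on a surface
$\Sigma$ is a finite, possibly empty, system of closed curves in general
position, up to isotopy. A {\em diagram\/} is a shadow with over-under
information. Two cases are treated at once: in the {\em oriented case\/}
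all curves are oriented, and in the {\em unoriented case\/} none are.

A {\em virtual diagram\/} is a diagram in the sense of \cite{k99}, taken up
to the moves that involve virtual crossings. Equivalently \cite{kk,cks}, it
is a 4-valent ribbon graph with over-under information at the vertices,
together with some crossing-free components, called {\em free circles}. The
word crossing always means classical crossing, and $\crn(D)$ is their
number. Virtual links are classes of virtual diagrams under the
Reidemeister moves I, II, III. {\em Flat\/} virtual links are obtained by
allowing crossing changes as well.

Every diagram on a surface has an underlying virtual diagram. Conversely,
thickening a virtual diagram $D$ and capping the boundary with disks gives
its {\em Carter surface\/} $\Sigma_D$. A diagram without free circles on
$\Sigma$ has Carter surface $\Sigma$ exactly when it is {\em cellular},
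i.e., all complementary regions are disks. A move of type III on $D$, or a
move of type I or II that removes crossings, takes place at a face of
$\Sigma_D$ and can therefore be performed on $\Sigma_D$.

The ring of coefficients is
\[ R := \Z[a^{\pm1},\rho^{\pm1},z,\delta]\big/
\bigl(a-a^{-1}-\rho z\delta,\ (\rho^2-1)\delta\bigr) \]
in the oriented case, and
\[ R := \Z[a^{\pm1},z,\delta]\big/\bigl(a-a^{-1}-z(\delta-1)\bigr),
\qquad \rho:=1, \]
in the unoriented case. Let $R_0$ be
$\Z[\rho^{\pm1},\delta]/((\rho^2-1)\delta)$ or $\Z[\delta]$, respectively.
Then $R_0$ is a free abelian group, and $R$ is a free $R_0[z]$-module with
basis $1,a$. Hence $R$ and all $z^jR/z^{j+1}R$ are torsion-free abelian
groups, and $\bigcap_j z^jR=0$. Note also that $a^2\equiv1 \pmod z$.

For a crossing $p$ of $D$, let $D^p$ be the result of changing it. In the
oriented case put $s_pD:=\varepsilon D_0$, where $\varepsilon$ is the sign
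of $p$ and $D_0$ is the oriented smoothing. In the unoriented case put
$s_pD:=D_A-D_B$, with the two smoothings named as for the bracket
polynomial. In both cases $s_p(D^p)=-s_pD$. The skein relations are the
following.
\begin{itemize}
\item[(S1)] $D=D'$ if $D$ and $D'$ differ by a move of type II or III.
\item[(S2)] $D=a^\varepsilon\rho^\eta D'$ if $D'$ arises by removing a curl
of sign $\varepsilon$ from $D$. Here $\eta=1$ if the loop of the curl runs
counterclockwise, and $\eta=-1$ otherwise.
\item[(S3)] $D\sqcup O=\delta D$, where $O$ is a free circle. On a surface,
$O$ is required to bound a disk that misses $D$.
\item[(S4)] $D-D^p=z\,s_pD$.
\end{itemize}
The free $R$-module on the diagrams on $\Sigma$, modulo these relations, is
denoted by $\Sk(\Sigma)$. Using virtual diagrams instead gives the
{\em virtual skein module\/} $\V$, which is a commutative $R$-algebra under
disjoint union. The class of $D$ is written $[D]$. Passing to underlying
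virtual diagrams is a linear map $\Sk(\Sigma)\to\V$.

\begin{rem}
For $\rho=1$ these are the regular isotopy forms of the HOMFLYPT relations
\cite{homfly,pt} and of the Dubrovnik form of the Kauffman relations
\cite{k90}. The variable $\rho$ is included in order to cover $Z_D$. The
relations of $R$ are forced: apply (S4) to a curl, and apply (S2) to the
two loops of a figure-eight curve.
\end{rem}

\section{Curves on Surfaces}
\label{curves}

The {\em type\/} of a shadow or diagram on $\Sigma$ is the multiset of the
free homotopy classes of its non-contractible components.

A {\em cable\/} of a shadow $C$ is formed by replacing each component by
parallel strands in a thin band, and inserting a flat braid into each band
away from the crossings of $C$. The new components may be oriented
arbitrarily. Suppose that only one component $\gamma$ is cabled, and that
its braid consists of two braids $\beta_1,\beta_2$ side by side. An
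{\em exchange\/} interchanges the closures of $\beta_1$ and $\beta_2$
within the band.

Exchanges of diagrams are defined in the same way, with $C$ a diagram,
$\beta_1,\beta_2$ ordinary braids, and the remaining crossings of the cable
inherited from $C$. An exchange of diagrams is a composition of moves of
types II and III, since one closed braid can slide over the other.

If $\gamma$ passes through a crossing of $C$, the transverse strands cut
the gaps in the band into disks. Then each of the two cables is cellular if
and only if $C$ is. If $\gamma$ passes through no crossing, neither cable
is cellular, and both have the same underlying virtual diagram. So
exchanges preserve cellularity, as do moves of type III.

The {\em elementary moves\/} on shadows are the deletion of a circle
bounding an empty disk, the moves of types I and II in the direction that
removes crossings, and the move of type III. A {\em monotone move\/} is an
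elementary move or an exchange. The following lemma goes back to Steinitz
and Ringel; see \cite[Lemmas 1.4 and 1.6]{hs} and
\cite[Sections 2 and 3]{cdm}.

\begin{lem}
\label{disk}
Let $\Delta$ be a disk whose boundary is in general position with respect
to a shadow $C$. Delete the components of $C$ that lie in $\Delta$. Replace
the arcs of $C\cap\Delta$ by simple arcs in $\Delta$ with the same
endpoints, in general position, any two of which meet at most once. The
resulting shadow is obtained from $C$ by elementary moves.
\end{lem}

The proof of the next theorem follows the strategy of \cite{gs}, and its
last step is the cyclic reduction of \cite{gp}. Exchanges cannot be
omitted, by the examples of Gibson and Freund, see \cite{fre}.

\begin{thm}
\label{normal}
For every type $c$ on $\Sigma$ there is a shadow $N_c$ without contractible
components such that every shadow of type $c$ can be transformed into $N_c$
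by monotone moves.
\end{thm}

\begin{proof}
We may assume that $\Sigma$ is connected. On the sphere, Lemma \ref{disk}
deletes every shadow. Otherwise fix a flat or hyperbolic metric, and $r>0$
such that metric disks of radius at most $3r$ are embedded and convex. Let
$C$ have type $c$, and call the shadows obtainable from $C$ by monotone
moves its descendants. After replacing $C$ by a descendant, we may assume
that all descendants have the same number of components. By Lemma
\ref{disk}, no component of a descendant then lies in a disk.

{\em Step 1: approaching geodesics.} Take piecewise smooth descendants
$C_i$ whose lengths tend to the infimum over all descendants, and
parametrize the components with constant speed. After passing to a
subsequence, the components converge uniformly and their lengths converge
to positive numbers.

Consider a parameter interval on which the lengths tend to $\lambda<r$, and
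let $d\le\lambda$ be the distance between the limits of the two endpoints.
For large $i$ this piece of $C_i$ lies in a metric disk of radius less than
$3r$ with boundary in general position. By Lemma \ref{disk}, all arcs in
that disk can be replaced by slightly perturbed geodesic chords. If
$d<\lambda$, this shortens $C_i$ by at least $(\lambda-d)/2$ for all large
$i$, which is impossible. So $d=\lambda$ for all such intervals, and the
limit curves are closed geodesics. They represent $c$.

{\em Step 2: reduction to a cable.} Let $\Gamma$ be the union of these
geodesics, subdivided to a graph without loops or multiple edges. A regular
neighbourhood $U$ of $\Gamma$ is cut by arcs $\tau_e$, one across each edge
$e$, into disks $U_v$, one for each vertex $v$. By Step 1, some descendant
lies in the interior of $U$ and is homotopic in $U$ to the geodesics. Among
such descendants, in general position with respect to the $\tau_e$, choose
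one with the fewest points on the $\tau_e$.

Suppose one of its arcs in $U_v$ had both ends on $\tau_e$, where $e$ joins
$v$ to $v'$. Identify $U_v\cup U_{v'}$ with a convex disk in which $\tau_e$
is a chord, and use Lemma \ref{disk} to replace all arcs by perturbed
chords. This would reduce the number of points on $\tau_e$. Hence every
component follows a closed edge path without backtracking, which must be
the edge path of its geodesic.

Perturb the primitive geodesics in $\Gamma$ to a shadow $C_0\subset U$ in
which any two branches through a vertex cross exactly once. The arcs of our
descendant in $U_v$ form bundles, one for each branch through $v$. By Lemma
\ref{disk}, each bundle can be replaced by a reduced braid word for its
permutation, followed by parallel strands along the branch of $C_0$. The
same lemma lets a braid crossing slide through a transverse bundle. So some
descendant is a cable of $C_0$.

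In the hyperbolic case $\Gamma$ depends only on $c$, and $C_0$ can be fixed
in advance. On the torus, take for $C_0$ small generic translates of the
geodesics. Translating these lines, while keeping parallel ones disjoint,
changes the cable only by moves covered by Lemma \ref{disk}. Push parallel
lines together until their cables form the cable of a single line, and then
move the remaining lines to positions fixed in advance. In both cases $C_0$
now depends only on $c$.

{\em Step 3: the braids.} Consider the braid along one component of $C_0$,
a word in $\sigma_1,\ldots,\sigma_{m-1}$. Elementary moves allow us to
permute it cyclically, and to replace a subword by any reduced word for the
same permutation. Suppose the word is $v\tau$, where $v$ is a word in
$\sigma_1,\ldots,\sigma_{k-1}$ and $\tau$ is an increasing product of
distinct $\sigma_j$ with $j\ge k$. Initially $k=m$. Replace $v$ by a
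reduced word containing $\sigma_{k-1}$ at most once. If this word is
$v_1\sigma_{k-1}v_2$, then $v_2$ commutes with $\tau$, and we may pass to
$v_2v_1\sigma_{k-1}\tau$. In either case $k$ has dropped by one.

We end with an increasing product of distinct generators, that is, with
blocks of the form $\sigma_j\sigma_{j+1}\cdots\sigma_{j+l-2}$ on $l\ge1$
strands, lying side by side. Each block closes to one curve, which runs $l$
times along the geodesic. So the blocks and their orientations are
determined by $c$ up to order. Exchanges bring them into a prescribed
order, and the result is $N_c$.
\end{proof}

Monotone moves do not add crossings. Hence $i(c):=\crn(N_c)$ is the least
number of crossings of a shadow of type $c$. A shadow or diagram of type
$c$ is {\em taut\/} if it has $i(c)$ crossings and no contractible
component. If there are no free circles, the first condition implies the
second, since deleting a contractible component would remove crossings.

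\begin{lem}
\label{finite}
Suppose that a taut shadow of type $c$ on $\Sigma$ is cellular. Then every
homeomorphism $\psi$ of $\Sigma$ that preserves $c$ has a power isotopic to
the identity.
\end{lem}

\begin{proof}
Passing to a power, we may assume that $\Sigma$ is connected. It is not a
sphere. The monotone moves from the given shadow to $N_c$ are exchanges and
moves of type III, so $N_c$ is cellular. By construction, $N_c$ lies in a
regular neighbourhood of a union $\Gamma$ of geodesics representing $c$.
The regions of $\Sigma\setminus\Gamma$ are locally convex, so a region that
is not a disk would contain a non-contractible loop missing $N_c$. Hence
all regions are disks.

It follows that the length of a closed geodesic not contained in $\Gamma$
is at most a constant times the number of its intersections with $\Gamma$.
Geodesics intersect minimally, and $\psi$ permutes the classes of the
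primitive curves in $\Gamma$. So the $\psi$-orbit of any free homotopy
class has bounded length and is finite. A power of $\psi$ therefore fixes
each class in a finite filling system of simple curves. By the Alexander
method \cite[Section 2.3]{fm}, it has finite order up to isotopy.
\end{proof}

\section{Skein Modules of Surfaces}
\label{surf}

Diagrams on $\Sigma$ up to Reidemeister moves are links in
$\Sigma\times\R$. Turning a crossing $p$ of $D$ into a transverse double
point gives a singular link, of which $D$ is one resolution. The next lemma
is the analogue for $\Sigma\times\R$ of the integrability theorems in
\cite{kl,kal}.

\begin{lem}
\label{integrate}
Let $\Sigma$ be connected and of positive genus, and let $G$ be a
torsion-free abelian group. Suppose that $e(D,p)\in G$ is given for all
diagrams $D$ on $\Sigma$ and crossings $p$ of $D$, such that:
\begin{enumerate}
\item $e(D,p)$ depends only on the isotopy class of the singular link with
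its chosen resolution, and $e(D^p,p)=-e(D,p)$;
\item $e(D,p)=0$ if $p$ is the crossing of a curl;
\item $e(D,p)+e(D^p,q)=e(D,q)+e(D^q,p)$ for $p\ne q$.
\end{enumerate}
Then there is a link invariant $h$ with $h(D)-h(D^p)=e(D,p)$.
\end{lem}

\begin{proof}
We must show that $e$ sums to zero along every closed chain of isotopies
and crossing changes. Let $\mathcal X$ be the space of smooth maps from a
fixed finite union of circles to $\Sigma\times\R$. A generic path $\omega$
between embeddings passes through finitely many singular links, and we let
$e(\omega)$ be the sum of the corresponding values. In a generic
two-parameter family, the maps that are not embeddings form a graph. Its
interior vertices are maps with two double points, of valence four, and
maps with one point of vanishing derivative, of valence one (compare
\cite[Section 2]{kal}). By c) and b), the sum around each vertex is zero.
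So $e$ defines homomorphisms $\pi_1(\mathcal X,L)\to G$.

In each path component of $\mathcal X$ choose a link $L$ whose components
lie in disjoint layers $\Sigma\times(j,j+1)$, the contractible ones being
small circles. Since $\Sigma$ is aspherical, tracing base points identifies
$\pi_1(\mathcal X,L)$ with the product of the centralizers in $\pi_1\Sigma$
of the components. The layers can be moved independently through
embeddings:
\begin{itemize}
\item A small circle can be dragged along any loop.
\item On the torus, translations of a layer realize all of $\pi_1\Sigma$.
\item In higher genus, rotating the parameter of a non-contractible
component realizes its own class, which generates a subgroup of finite
index in its cyclic centralizer.
\end{itemize}
Thus $e$ vanishes on a subgroup of finite index in $\pi_1(\mathcal X,L)$.
As $G$ is torsion-free, it vanishes on all loops.

Finally, a closed chain of unparametrized links gives a path $\omega$ from
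some $L$ to $L\circ\theta$, where $\theta$ is a diffeomorphism of the union
of circles. Some power $\theta^m$ is isotopic to the identity. Then $m$
copies of $\omega$ and a reparametrization form a loop. So
$m\,e(\omega)=0$, and $e(\omega)=0$.
\end{proof}

For each type $c$ fix a diagram $T_c$ with shadow $N_c$.

\begin{lem}
\label{indep}
The classes $[T_c]$ are linearly independent in $\Sk(\Sigma)$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the free $R$-module on the set of types. Since
$\bigcap_jz^jR=0$, it suffices to find, for every $j$, a function $F_j$ from
diagrams to $\Lambda/z^j\Lambda$ that satisfies (S1)--(S4) and
$F_j(T_c)=c$. By taking tensor products, we may assume that $\Sigma$ is
connected.

On the sphere we use the classical polynomials \cite{homfly,pt,k90}, in
regular isotopy form and with value 1 on the empty diagram. In the
unoriented case this is the required function. In the oriented case, the
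HOMFLYPT polynomial of a non-empty diagram is a multiple of $\delta$ in
$\Z[a^{\pm1},z,\delta]/(a-a^{-1}-z\delta)$. Substitute $\rho z$ for $z$ and
multiply by $\rho^{\crn(D)}$. Because $\rho^2\delta=\delta$, the result
satisfies (S1)--(S4).

Now let the genus be positive. Let $w'(D)$ be the sum of the signs of the
crossings of components with themselves; it does not depend on
orientations. In the oriented case, lift each component to a closed curve
in the covering of $\Sigma$ that belongs to the cyclic group which the
component generates. This covering is a plane or an open annulus. Let
$k(D)$ be the sum of the rotation numbers of the lifts, measured in an
annulus so that the core has rotation number zero. The unit
\[ u(D):=a^{w'(D)}\rho^{k(D)} \]
satisfies (S1) and (S2), and $u(D^p)\equiv u(D)\pmod z$.

Start with $F_0=0$, and suppose that $F_j$ is given. Then $u^{-1}F_j$ is a
link invariant. Lift it arbitrarily to a link invariant with values in
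$\Lambda/z^{j+1}\Lambda$, and multiply by $u$. This gives a lift $F$ of
$F_j$ that satisfies (S1) and (S2). Put
\[ E(D,p):=F(D)-F(D^p)-zF(s_pD),\qquad e(D,p):=u(D)^{-1}E(D,p). \]
These elements lie in the torsion-free group $G:=z^j\Lambda/z^{j+1}\Lambda$.
Since $zG=0$, the units $u(D)$ and $u(D^p)$ act on $G$ in the same way. We
check the hypotheses of Lemma \ref{integrate}.

a) Antisymmetry is clear. Isotopy of singular links is generated by three
kinds of moves \cite{k89}: Reidemeister moves not involving $p$, passing a
strand over or under $p$, and interchanging $p$ with the crossing at the
other corner of a bigon. Under the first two kinds, $u(D)$ and all terms of
$E(D,p)$ are multiplied by the same unit. Under the third, $D$ and $D^p$
change at most by moves of type II. A smoothing at $p$ is then either
unchanged, or it contains a curl both before and after the move. These two
curls have the same sign, and the loop of each is the bigon, so (S2) gives
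the same factor for both.

b) Any relation that holds for $F_j$ holds for $zF$. Let $p$ be the
crossing of a positive curl, and let $D'$ be the diagram without the curl.
Applying (S3) to $zF$ shows that $E(D,p)$ equals $F(D')$ times
$\rho^\eta(a-a^{-1})-z\delta$ in the oriented case, and times
$a-a^{-1}-z(\delta-1)$ in the unoriented case. Both factors are zero in
$R$. Negative curls follow by antisymmetry.

c) Applying (S4) to $zF$ gives $zF(s_qD^p)=zF(s_qD)-z^2F(s_ps_qD)$. Hence
$E(D,p)+E(D^p,q)$ equals
\[ F(D)-F((D^p)^q)-zF(s_pD)-zF(s_qD)+z^2F(s_ps_qD), \]
which is symmetric in $p$ and $q$.

Let $h$ be given by Lemma \ref{integrate}, and put $F_{j+1}:=F-uh$. This
function satisfies (S1), (S2) and (S4). We may still add to $h$ a constant
in $G$ on each homotopy class of diagrams. Choose the constants so that
$F_{j+1}(T_c\sqcup O^m)=\delta^mc$ for all $c$ and $m\ge0$, the $m$ small
circles being counterclockwise in the oriented case.

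It remains to verify (S3). For counterclockwise $O$, the value
$F_{j+1}(D\sqcup O)$ does not depend on the position of $O$. The function
\[ D\mapsto F_{j+1}(D\sqcup O)-\delta F_{j+1}(D) \]
takes values in $G$ and satisfies (S1), (S2) and (S4). As $zG=0$, it
changes only by units within a homotopy class. It vanishes on all
$T_c\sqcup O^m$, so it is zero. Reversing $O$ multiplies
$F_{j+1}(D\sqcup O)$ by $\rho^{-2}$, and $\rho^{-2}\delta=\delta$.
\end{proof}

Let $\Sk_n(\Sigma)\subset\Sk(\Sigma)$ be the span of the diagrams with at
most $n$ crossings. Call a function from these diagrams to an $R$-module
{\em $n$-admissible\/} if it is invariant under exchanges and satisfies
those instances of (S1)--(S4) in which no diagram has more than $n$
crossings.

\begin{thm}
\label{surface}
Let $\Sigma$ be a surface.
\begin{enumerate}
\item The $[T_c]$ with $i(c)\le n$ form a basis of $\Sk_n(\Sigma)$.
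\item Let $D$ have type $c$ and $n$ crossings. If $n>i(c)$, then
$[D]\in\Sk_{n-1}(\Sigma)$. If $D$ is taut, then
$[D]-[T_c]\in\Sk_{n-1}(\Sigma)$.
\item Every $n$-admissible function is induced by a linear map on
$\Sk_n(\Sigma)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W$ be the module generated by the diagrams with at most $n$ crossings,
subject only to the relations in the definition of $n$-admissibility. It
maps onto $\Sk_n(\Sigma)$. Let $D$ have type $c$ and $m\le n$ crossings,
and compute in $W$ modulo diagrams with fewer than $m$ crossings. By (S4),
crossing changes then have no effect. After suitable crossing changes,
every monotone move on the shadow lifts to the diagram.

Now follow the moves of Theorem \ref{normal}. If $m>i(c)$, one of them
removes crossings, so $D$ is congruent to zero. If $m=i(c)$, then $D$ is
congruent to $\delta^lT_c$, where $l$ is the number of contractible
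components. This proves b). By induction on $m$, the $T_c$ with
$i(c)\le n$ span $W$. Their images are independent by Lemma \ref{indep}, so
$W\to\Sk_n(\Sigma)$ is an isomorphism. This gives a) and c).
\end{proof}

\section{A Basis for the Virtual Skein Module}
\label{basis}

A virtual diagram is {\em taut\/} if it is taut on its Carter surface. In
particular, it has no free circles. Two taut virtual diagrams are
{\em similar\/} if a homeomorphism between their Carter surfaces carries
the type of one to the type of the other. Let $\B$ contain one diagram from
each similarity class, including the empty diagram.

\begin{thm}
\label{free}
The $R$-module $\V$ is free with basis $\B$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the free $R$-module on $\B$, and let
$\iota:\Lambda\to\V$ be the obvious map. By induction on $n$ we define
$P(D)\in\Lambda$ for virtual diagrams with at most $n$ crossings, such that
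\begin{itemize}
\item[(i)] $P(D\sqcup O)=\delta P(D)$, $\iota P(D)=[D]$, and $P(B)=B$ for
$B\in\B$;
\item[(ii)] on every surface, $P$ is $n$-admissible when applied to
underlying virtual diagrams.
\end{itemize}
Every instance of (S1), (S2) or (S4) for virtual diagrams is realized on a
surface. So $P$ will induce a linear map $\V\to\Lambda$ inverse to $\iota$.

For $n=0$ put $P(O^m):=\delta^m\emptyset$. Let $n\ge1$, and suppose that
$P$ is defined up to $n-1$ crossings. By Theorem \ref{surface} c), it
induces linear maps
\[ P_\Sigma:\Sk_{n-1}(\Sigma)\to\Lambda \]
for all surfaces $\Sigma$. These maps are compatible with homeomorphisms,
because homeomorphisms do not change underlying virtual diagrams.

{\em Definition.} Let $D$ have $n$ crossings and no free circles, and let
$\Sigma=\Sigma_D$. If $D$ is not taut, then $[D]\in\Sk_{n-1}(\Sigma)$ by
Theorem \ref{surface} b), and we put
\begin{equation}
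\label{nontaut}
P(D):=P_\Sigma[D].
\end{equation}
If $D$ is taut, let $B\in\B$ be similar to it, by a homeomorphism
$\phi:\Sigma_B\to\Sigma$. Then $[D]-[\phi B]\in\Sk_{n-1}(\Sigma)$ by the
same theorem, and we put
\begin{equation}
\label{taut}
P(D):=B+P_\Sigma\bigl([D]-[\phi B]\bigr).
\end{equation}
Each free circle contributes a factor $\delta$.

{\em Independence of $\phi$.} Any other choice is $\phi\psi$, where $\psi$
is a homeomorphism of $\Sigma_B$ that preserves the type of $B$. It changes
(\ref{taut}) by $-\chi(\psi)$, where
\[ \chi(\psi):=P_{\Sigma_B}\bigl([\psi B]-[B]\bigr). \]
Since $P_{\Sigma_B}$ is invariant under $\psi$, we have
\[ \chi(\psi\psi')=P_{\Sigma_B}\bigl([\psi\psi'B]-[\psi B]\bigr)+\chi(\psi)
=\chi(\psi')+\chi(\psi). \]
Moreover, $\chi$ vanishes on homeomorphisms isotopic to the identity. By
Lemma \ref{finite}, a positive multiple of $\chi(\psi)$ is zero. As
$\Lambda$ is torsion-free, $\chi(\psi)=0$. So $P$ is well defined, and (i)
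follows from the definition.

{\em Admissibility.} Suppose that $D$ and $D'$ are cellular diagrams of the
same type on $\Sigma$, with $n$ crossings and no free circles. Then both
are taut or neither is, and in the first case the same $B$ and $\phi$ can
be used for both. Hence
\begin{equation}
\label{diff}
P(D)-P(D')=P_\Sigma\bigl([D]-[D']\bigr).
\end{equation}

Now consider one of the relations required in (ii), on any surface, and let
$D$ be a diagram with $n$ crossings that occurs in it. Relation (S3) holds
by definition. An exchange along a curve without crossings does not alter
the virtual diagram. In the remaining cases the free circles of $D$ occur
in every term, and they may be dropped. The relation can then be realized
on $\Sigma=\Sigma_D$. For an exchange between two cables of $C$, this holds
because both cables are cellular on $\Sigma_C$, so that
$\Sigma_C=\Sigma_D$. There are three cases.
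\begin{itemize}
\item A move of type I or II leads from $D$ to a diagram with fewer
crossings. Then $D$ is not taut, and the relation follows from
(\ref{nontaut}).
\item A move of type III or an exchange leads from $D$ to $D'$. Then $D'$
is cellular and $[D]=[D']$, so $P(D)=P(D')$ by (\ref{diff}).
\item For (S4), equation (\ref{diff}) gives
$P(D)-P(D^p)=P_\Sigma(z[s_pD])=zP(s_pD)$.
\end{itemize}
This proves (ii) and completes the induction.
\end{proof}

A flat virtual link is {\em split\/} if it has a diagram that is the
disjoint union of two non-empty diagrams. Let $\Phi$ be the set of
non-empty, non-split flat virtual links other than the unknot. For each
$\varphi\in\Phi$ choose a diagram $B_\varphi$ of $\varphi$ with the least
possible number of crossings. Its over-under information is arbitrary.

\begin{thm}
\label{main}
In both the oriented and the unoriented case, the map
\[ R[X_\varphi:\varphi\in\Phi]\to\V,\qquad X_\varphi\mapsto[B_\varphi], \]
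is an isomorphism of $R$-algebras.
\end{thm}

\begin{proof}
Take any $\B$ as above. The substitution $z=0$, $a=\rho=1$ maps $R$ onto
$\Z[\delta]$. It turns $\V$ into the free abelian group on the flat virtual
links, on which $\delta$ acts by adding a circle. By Theorem \ref{free},
every flat virtual link is therefore represented by exactly one diagram
$B\sqcup O^m$ with $B\in\B$. In particular, two taut diagrams are similar
if and only if they represent the same flat link.

A disjoint union is taut exactly when its parts are. So a split flat link
is represented by a disconnected $B\sqcup O^m$. Since similarity preserves
the number of connected pieces, every non-empty connected taut diagram
represents an element of $\Phi$. Conversely, each $B_\varphi$ is connected
and has a crossing. It is taut, for otherwise a homotopic diagram on its
Carter surface would have fewer crossings.

Thus the $B_\varphi$ represent each similarity class of non-empty connected
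taut diagrams exactly once. Their finite disjoint unions form a possible
choice of $\B$, and Theorem \ref{free} applies.
\end{proof}

From now on $P(D)\in R[X_\varphi:\varphi\in\Phi]$ denotes the polynomial
that corresponds to $[D]$. It is an invariant of virtual links up to the
units in (S2). The functions that satisfy (S1)--(S4) are exactly the linear
maps on $\V$, so their values on the monomials can be prescribed freely.
Write $g(D)$ for the sum of the genera of the components of $\Sigma_D$.

\begin{cor}
\label{bounds}
Let $D$ be a virtual diagram.
\begin{enumerate}
\item Setting $z=0$, $a=\rho=1$ in $P(D)$ gives the monomial
$\delta^mX_{\varphi_1}\cdots X_{\varphi_k}$ for which the flat class of $D$
is $O^m\sqcup\varphi_1\sqcup\cdots\sqcup\varphi_k$.
\item If any monomial $X_{\varphi_1}\cdots X_{\varphi_k}$ occurs in $P(D)$,
then
\[ \sum_i\crn(B_{\varphi_i})\le\crn(D)\quad\mbox{and}\quad
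\sum_ig(B_{\varphi_i})\le g(D). \]
\end{enumerate}
\end{cor}

\begin{proof}
Part a) was seen in the last proof. Part b) follows by induction from
(\ref{nontaut}) and (\ref{taut}), because a diagram $D'$ drawn on
$\Sigma_D$ has $g(D')\le g(D)$.
\end{proof}

\begin{rem}
Together, a) and b) show that every flat virtual link has a diagram that
minimizes the crossing number and the genus at the same time. This was
conjectured in the concluding remarks of \cite{fre}, where it is proved for
connected links without parallel components.
\end{rem}

\section{Polynomial Invariants of Virtual Links}
\label{poly}

Put $\rho=1$. In either case $z$ is not a zero divisor, so the coefficient
ring becomes a subring of $\Z[a^{\pm1},z^{\pm1}]$. Modulo $\delta$, the
function that is 1 on the empty diagram and 0 on all others satisfies
(S1)--(S4). Hence the constant term of $P(D)$ is divisible by $\delta$ when
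$D$ is not empty. For such $D$, oriented and of writhe $w(D)$, define
\[ Q_D:=a^{-w(D)}\,\delta^{-1}\,P(D)\big|_{X_\varphi=\delta Y_\varphi}, \]
where the $Y_\varphi$ are new variables. In the unoriented case the
orientation enters only through $w(D)$. As usual, $(D_+,D_-,D_0)$ denotes a
skein triple.

\begin{cor}
\label{extend}
$Q_D\in\Z[a^{\pm1},z^{\pm1}][Y_\varphi:\varphi\in\Phi]$ is an invariant of
oriented virtual links, with value $1$ on the unknot.
\begin{enumerate}
\item In the oriented case, $aQ_{D_+}-a^{-1}Q_{D_-}=zQ_{D_0}$ for all skein
triples of virtual diagrams, and $Q$ extends the HOMFLYPT polynomial.
\item Setting $a=1$, $\delta=0$ in a) gives an invariant
$\nabla_D\in\Z[z][Y_\varphi:\varphi\in\Phi]$ that satisfies
$\nabla_{D_+}-\nabla_{D_-}=z\nabla_{D_0}$ and extends the Conway
polynomial.
\item In the unoriented case, $a^{w(D)}Q_D$ satisfies the Dubrovnik
relation {\rm (S4)}, and $Q$ extends the Kauffman polynomial.
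\end{enumerate}
\end{cor}

\begin{proof}
Invariance and the skein relations follow from (S1)--(S4). The coefficients
of $Q_D$ are polynomials in $a^{\pm1}$, $z$ and $\delta$, so the
substitution in b) is defined. On classical links, the skein relations and
the value on the unknot characterize the three polynomials.
\end{proof}

Setting all $Y_\varphi=0$ gives extensions with values in the same rings as
the classical polynomials. Part b) does not conflict with
\cite[Theorem 7]{saw}, which concerns only normalizations of the Alexander
polynomial of the link group.

We now return to general $\rho$. Recall from \cite{saw} that
$Z_D(x,y)=(-1)^{w(D)}\det(M-\Pi)$. Here $\Pi$ is the permutation matrix
that records how the edges join the crossings, and $M$ is block diagonal,
with one block
\[ M_+=\begin{pmatrix}1-x&-y\\-xy^{-1}&0\end{pmatrix}\quad\mbox{or}\quad
M_-=\begin{pmatrix}0&-x^{-1}y\\-y^{-1}&1-x^{-1}\end{pmatrix} \]
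for each positive or negative crossing. A diagram with a free circle has
$Z_D=0$. Put $Z'_D:=t^{-w(D)}Z_D(t^2,y)$.

\begin{cor}
\label{sawollek}
$Z'_D$ is obtained from the oriented polynomial $P(D)$ by the substitution
\[ a=1,\quad\delta=0,\quad z=t-t^{-1},\quad\rho=t^{\pm1},\quad
X_\varphi=Z'_{B_\varphi}, \]
where the exponent in $\rho$ is fixed by the convention for the two sides
of a crossing.
\end{cor}

\begin{proof}
$Z'$ is multiplicative under disjoint union, so it suffices to check
(S1)--(S4). Relation (S1) is part of \cite[Theorem 1]{saw}, and (S3) is
clear. Eliminating the block of a positive or negative curl splits off the
factor $-x$ or $-1$ from the determinant if the loop lies on one side, and
$-1$ or $-x^{-1}$ if it lies on the other. For $Z'$ the factor is thus $t$
on one side and $t^{-1}$ on the other, which is (S2).

The determinant is a linear function of $1$, the entries of the block at
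$p$, and the determinant of that block. The identity block $I$ gives the
determinant for $D_0$. For $x=t^2$ we have
\[ t^{-1}(1,M_+,\det M_+)-t\,(1,M_-,\det M_-)=(t^{-1}-t)(1,I,1). \]
Taking the factor $(-1)^{w(D)}t^{-w(D)}$ into account gives
$Z'_{D_+}-Z'_{D_-}=(t-t^{-1})Z'_{D_0}$.
\end{proof}

\begin{example}
Let $\kappa$ be the flat virtual Hopf link, which has two components and
one crossing, and let $B_\kappa$ be its positive diagram. Let $D$ be the
virtual trefoil with two positive crossings. Changing one crossing of $D$
gives a circle after a move of type II, and smoothing it gives $B_\kappa$.
Hence
\[ P(D)=\delta+zX_\kappa. \]
So $P$ shows that $D$ is not classical, although its flat class is trivial.
Since $Z_{B_\kappa}=(1+y)(1+xy^{-1})$, Corollary \ref{sawollek} gives
$Z_D=(x-1)(1+y)(1+xy^{-1})$, the value computed in \cite{saw}. This also
confirms the sign of $z$ above, which is opposite to the one printed in
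\cite[Corollary 5]{saw}.
\end{example}

\begin{example}
The Kishino knot has $Z=0$, like the unknot (see \cite{fikm}), but its flat
class is non-trivial \cite{kad}. By Corollary \ref{bounds} a), the
polynomial $P$ distinguishes it from the unknot. Thus $P$ is strictly
stronger than $Z$, also on non-classical knots.
\end{example}

\section{Concluding Remarks}
\label{conrem}

The polynomial $P$ can be computed by a finite skein tree. Starting from a
virtual diagram without free circles, only finitely many diagrams are
reached by crossing changes, moves of type III and exchanges. By Theorem
\ref{normal}, either one of them admits a move that removes crossings, or
one of them is a disjoint union of diagrams $B_\varphi$. Each crossing
change on the way contributes terms with fewer crossings. The class
$[D]\in\V$ is canonical, but its coordinates depend on the choice of the
$B_\varphi$, and no preferred choice is proposed here.

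The Dubrovnik form of the Kauffman relations matters in Theorem
\ref{main}. Kauffman's other form is $D+D^p=z(D_A+D_B)$, with
$a+a^{-1}=z(\delta+1)$. The two forms are equivalent for classical links,
but the second leads to torsion for virtual links. Indeed, the unoriented
diagram $B_\kappa$ is isomorphic to its own crossing change, and both of
its smoothings are circles. So $2([B_\kappa]-z\delta)=0$. On the other hand
$[B_\kappa]\ne z\delta$, because modulo 2 the two forms agree and Theorem
\ref{main} applies. The structure of this second module is not determined
here.

Finally, \cite{saw} asks which quantum invariants extend to virtual links.
The results above settle this for the HOMFLYPT and Kauffman families.
Other skein theories, such as those of the exceptional Lie algebras, are
not treated. The proof of Theorem \ref{free} suggests looking for an
analogue of Theorem \ref{surface} for them.

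\end{document}
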